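\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{facs}[theo]{Facts}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{crit}[theo]{Criterion}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cores}{cores}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\leg}[2]{\bigl(\tfrac{#1}{#2}\bigr)}
\renewcommand{\labelenumi}{\textup{\alph{enumi})}}

\title[Del Pezzo surfaces with prescribed working places]
{On del Pezzo surfaces whose Brauer class\\ works at prescribed places}
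\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Jahnel and Schindler. Every finite set
$S$ of places of $\bbQ$ is the set of places of non-constant evaluation for
some del Pezzo surface $X$ with $\Br(X)/\Br(\bbQ)\cong\bbZ/2\bbZ$, of any
given degree $d\leq4$. In degree four, a diagonalizable $X$ exists precisely
when $S\neq\{\infty\}$. A single formula, containing two auxiliary primes,
provides all the diagonalizable surfaces needed.
\end{abstract}

\maketitle

\section{Introduction}

The del Pezzo surfaces are the smooth projective surfaces $X$ for which $-K_X$
is ample, and $K_X^2$ is called the degree. Those of degree four are the
smooth intersections of two quadrics in $\Pb^4$. Such a surface over $\bbQ$ is
{\em diagonalizable\/} if both quadratic forms become diagonal after a linear
change of coordinates defined over $\bbQ$.

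Write $\Omega$ for the set of places of $\bbQ$. A class $\alpha\in\Br(X)$
gives, for each $\nu\in\Omega$, a locally constant map
\[
\ev_{\alpha,\nu}\colon X(\bbQ_\nu)\longrightarrow\bbQ/\bbZ,\qquad
x\mapsto\inv_\nu(x^*\alpha).
\]
At a rational point, the values of these maps add up to zero, which is the
source of the Brauer-Manin obstruction. In the terminology of J.~Jahnel and
D.~Schindler~\cite{JS}, $\alpha$ {\em works\/} at $\nu$ when
$\ev_{\alpha,\nu}$ takes more than one value.

This note gives simpler proofs of the four theorems of \cite{JS}. The
principal one says that the set of working places is arbitrary.

\begin{theo}\label{theo1}
For each finite set $S\subset\Omega$, some del Pezzo surface $X$ of degree
four over $\bbQ$ has the following property.
\begin{itemize}
\item[$(*_S)$] $X(\bbQ)\neq\emptyset$, the group $\Br(X)/\Br(\bbQ)$ has order
two, and $S$ is the set of places at which its generator works.
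\end{itemize}
\end{theo}

All our surfaces of degree four belong to the family
\begin{equation}\label{family}
X_{m,n}\colon\qquad T_0T_3=T_1T_2,\qquad
T_0^2-mT_1^2-mT_2^2+mnT_3^2=T_4^2 .
\end{equation}

\begin{ex}\label{infty}
The surface $X_{21,14}$ has property $(*_S)$ for $S=\{\infty\}$.
\end{ex}

This set is listed separately because diagonalizable surfaces cannot
realize~it.

\begin{theo}\label{theo2}
On a diagonalizable del Pezzo surface of degree four over $\bbQ$ with an
adelic point, every Brauer class that works at $\infty$ also works at some
finite place.
\end{theo}

They do realize every other set.

\begin{theo}\label{theo3}
For each finite set $S\subset\Omega$ other than $\{\infty\}$, some
diagonalizable del Pezzo surface of degree four over $\bbQ$ has property
$(*_S)$.
\end{theo}

Explicitly, let $M$ be the product of the primes in $S$, with a minus sign if
$\infty\in S$. We take $X_{m,n}$ for
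\begin{equation}\label{formula}
m=qr(Mr-1)^2,\qquad n=qr(Mr+1)^2,
\end{equation}
where $q$ and $r$ are two primes supplied by Dirichlet's theorem. The point of
the family (\ref{family}) is that $X_{m,n}$ is birational to the Ch\^atelet
surface
\[
y^2-Dz^2=(t^2-m)(t^2-n),\qquad D=n-m,
\]
in which $D$ is also the difference of the two factors on the right. As a
result, only $\infty$ and the divisors of $2D$ can be working places. The
choice (\ref{formula}) makes $mn$ a square, which yields diagonalizability,
while $D=4Mqr^2$ has no odd prime factors outside $S$ except $q$ and $r$.

Lower degrees are reached, as in \cite{JS}, by blowing up rational points.

\begin{theo}\label{theo4}
For each finite set $S\subset\Omega$ and each $d\in\{1,2,3,4\}$, some del
Pezzo surface of degree $d$ over $\bbQ$ has property $(*_S)$.
\end{theo}

Let us compare this with earlier work, referring throughout to the arXiv
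version of \cite{JS}. There, Theorem~\ref{theo3} is proved in five cases,
namely $\#S\geq2$, $S=\emptyset$, and $S=\{l\}$ for $l\equiv3\pmod4$,
$l\equiv1\pmod4$, and $l=2$. That proof uses the description of the Brauer
group and a constancy criterion of A.~V\'arilly-Alvarado and
B.~Viray~\cite{VAV}, Siegel's theorem on integral points, and an enumeration
of solutions modulo~$8$. Theorem~\ref{theo4} is deduced with the help of a
weak approximation theorem of P.~Salberger and
A.\,N.~Skorobogatov~\cite{SSk}. None of these is needed below. Our arithmetic
input for the existence theorems consists of Hilbert symbols, quadratic
reciprocity, and Dirichlet's theorem.

The surfaces (\ref{family}) lie in a larger family studied by V.~Mitankin and
C.~Salgado. The conic bundle and the Brauer group in
Proposition~\ref{brauer} are special cases of \cite[Section~2]{MS}, and we
include the standard computation for completeness. Evaluating a Brauer class
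through two quadratic factors with constant difference goes back to
V.\,A.~Iskovskikh's example~\cite{Is}. The closest result after \cite{JS}
known to us is due to H.~Wu \cite[Proposition~4.1]{Wu}. Over any number field,
he constructs Ch\^atelet surfaces with a prescribed set of working places,
provided that it contains no $2$-adic or complex place. He does not treat del
Pezzo models or diagonalizability. For conic bundles with larger Brauer groups
and prescribed local evaluations, at places chosen in the course of the
construction, see \cite{BPP}. What the present note adds is the subfamily
(\ref{family}) with the choice (\ref{formula}), and the shortened arguments in
Sections~\ref{secdiag} and~\ref{seclow}.

Theorems~\ref{theo1} and~\ref{theo3} require only Sections~\ref{secbr}
and~\ref{secS}.

\section{The Brauer class on the surfaces $X_{m,n}$}\label{secbr}

In this section, we compute the Brauer group of $X_{m,n}$ and give a criterion
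for its generator to work at a place. This will settle Example~\ref{infty}.

We write $(a,b)$ for the class of a quaternion algebra and
$(a,b)_\nu\in\{\pm1\}$ for the Hilbert symbol. The following textbook results
will be used.

\begin{facs}\label{facts}
Let $K$ be a field of characteristic zero.
\begin{enumerate}
\item The equations $\sum a_iT_i^2=\sum b_iT_i^2=0$ define a smooth surface in
$\Pb^4_K$ if and only if $a_ib_j\neq a_jb_i$ for all $i\neq j$.
\item For a smooth integral variety $V$ over $K$, the group $\Br(V)$ is the
subgroup of $\Br(K(V))$ formed by the classes with trivial residue at all
prime divisors. Residues commute with extensions of discrete valuation rings
of ramification index one. Moreover, $\Br(\Pb^1_K)=\Br(K)$.
\item If $V$ is a smooth projective conic or quadric surface, then
$\Br(K)\to\Br(V)$ is onto. For the conic $ax^2+by^2=z^2$, the kernel is
generated by $(a,b)$.
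\item Let $a\in\bbQ_p^*$ and $u\in\bbZ_p^*$. For odd $p$, one has
$(a,u)_p=\leg up^{v_p(a)}$. For $p=2$, the symbol $(a,u)_2$ depends on $u$
only modulo $8$, and $(a,5)_2=(-1)^{v_2(a)}$.
\end{enumerate}
\end{facs}

\begin{proof}
Part a) is the Jacobian criterion. See \cite[Sections~1.4, 1.5 and~3.7]{CTS}
for~b), \cite[Sections~7.1 and~7.2]{CTS} for~c), and
\cite[Chapter~III, Theorem~1]{Se} for~d).
\end{proof}

\begin{defi}
For integers $m$ and $n$, put
\[
D:=n-m,\qquad f:=t^2-m,\qquad g:=t^2-n .
\]
We call $(m,n)$ {\em admissible\/} if none of $m$, $n$, $D$, $Dm$, $Dn$ is a
square. In particular, these five numbers are then nonzero.
\end{defi}

\begin{prop}\label{brauer}
Let $(m,n)$ be admissible and $X:=X_{m,n}$.
\begin{enumerate}
\item $X$ is a del Pezzo surface of degree four containing the point
$(1:0:0:0:1)$. It is diagonalizable when $mn$ is a square.
\item For $t=T_0/T_1$, the class $\alpha:=(D,f)$ lies in $\Br(X)$, and
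$\Br(X)/\Br(\bbQ)$ is of order two, generated by $\alpha$.
\end{enumerate}
\end{prop}

\begin{proof}
a) Put $c:=\sqrt{mn}$, $U_\pm:=T_0\pm cT_3$, and $V_\pm:=T_1\pm T_2$. Over
$\bbQ(c)$, the equations become
\begin{align*}
U_+^2-U_-^2-cV_+^2+cV_-^2&=0,\\
U_+^2+U_-^2-mV_+^2-mV_-^2-2T_4^2&=0 .
\end{align*}
The ratios of corresponding coefficients are $\pm1$, $\pm c/m$, and $0$. They
are distinct since $(c/m)^2=n/m\neq0,1$, so Fact~\ref{facts}.a) applies.

\smallskip\noindent
b) Forgetting $T_4$ makes $X$ a double cover of the quadric $T_0T_3=T_1T_2$.
Identify this quadric with $\Pb^1\times\Pb^1$ by
$(T_0:T_1:T_2:T_3)=(tx:sx:ty:sy)$. The projection to $(t:s)$ gives a morphism
$\pi\colon X\to\Pb^1$ whose fibers are the conics
\[
(t^2-ms^2)x^2-m(t^2-ns^2)y^2=z^2 .
\]
The fiber at $s=0$ is smooth. Setting $s=1$, the others are
\begin{equation}\label{conic}
fx^2-mgy^2=z^2 .
\end{equation}
We have $(f,m)=0$, because $f$ is a norm from $\bbQ(\sqrt m)(t)$. The general
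rule $(a,b)=(a+b,-ab)$ and the relation $f-g=D$ therefore show that the class
of the conic (\ref{conic}) is
\begin{equation}\label{key}
(f,-mg)=(f,-g)=(D,fg)=(D,f)+(D,g).
\end{equation}

The singular fibers lie over the two closed points $\xi_f$ and $\xi_g$ given by
$f=0$ and $g=0$. They are $mDy^2=z^2$ over $\bbQ(\sqrt m)$ and $Dx^2=z^2$ over
$\bbQ(\sqrt n)$. By admissibility, $D$ is a square in neither field. Hence both
fibers are integral, and the field of constants of each is obtained by
adjoining $\sqrt D$ to the residue field. All other fibers are geometrically
integral.

By Fact~\ref{facts}.c), applied to the generic fiber, every element of
$\Br(X)$ is of the form $\pi^*\beta$ with $\beta\in\Br(\bbQ(t))$. A class
$\pi^*\beta$ can have residues only along fibers. By Fact~\ref{facts}.b), it
lies in $\Br(X)$ if and only if the residue of $\beta$ at each closed point
becomes trivial in the function field of the fiber. This means that the
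residues at $\xi_f$ and $\xi_g$ are trivial or equal to the square class of
$D$, and that all others are trivial.

Now $(D,f)$ has residue $D$ at $\xi_f$ and, as $\deg f$ is even, no other. The
same holds for $(D,g)$ and $\xi_g$. Since $\Br(\Pb^1_\bbQ)=\Br(\bbQ)$, the
classes $\beta$ in question form the group
\[
\Br(\bbQ)\oplus\langle(D,f)\rangle\oplus\langle(D,g)\rangle
\cong\Br(\bbQ)\oplus(\bbZ/2\bbZ)^2 .
\]
The kernel of $\pi^*$ is generated by (\ref{key}), and b) follows.
\end{proof}

\begin{crit}\label{crit}
Let $(m,n)$ be admissible and $\nu\in\Omega$.
\begin{enumerate}
\item The class $\alpha$ does not work at $\nu$ if
\begin{itemize}
\item[\rm i)] $\nu$ is a prime not dividing $2D$, or
\item[\rm ii)] $D$ or $Dm$ is a square in $\bbQ_\nu$.
\end{itemize}
\item The class $\alpha$ works at $\nu$ if
\begin{itemize}
\item[\rm i)] $\nu=\infty$ and $0<n<m$, or
\item[\rm ii)] $\nu=p$ is a prime such that $p\nmid m$, $4p\mid D$, and
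$v_p(D)$ is odd.
\end{itemize}
\end{enumerate}
\end{crit}

\begin{proof}
As $X$ is smooth, the points lying over some $t\in\bbQ_\nu$ with
$f(t)g(t)\neq0$ are dense in $X(\bbQ_\nu)$. So the locally constant map
$\ev_{\alpha,\nu}$ attains all its values at such points, where it is given by
$(D,f(t))_\nu$. The computation (\ref{key}) remains valid for these $t$. It
shows that the fiber over $t$ has a $\bbQ_\nu$-point exactly when
$(D,f(t))_\nu=(D,g(t))_\nu$. For $|t|_\nu$ large, $f(t)$ and $g(t)$ are
squares, so the value $0$ is attained. Consequently, $\alpha$ works at $\nu$
if and only if
\begin{equation}\label{works}
(D,t^2-m)_\nu=(D,t^2-n)_\nu=-1\qquad\text{for some }t\in\bbQ_\nu .
\end{equation}

\noindent
a.i) If $t$ is integral then $f(t)$ or $g(t)$ is a unit, because their
difference $D$ is one. Otherwise, both have even valuation. In either case,
one of the two symbols is~$1$.

\smallskip\noindent
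a.ii) Here $(D,t^2-m)_\nu$ equals $(1,t^2-m)_\nu$ or $(m,t^2-m)_\nu$, and both
are~$1$.

\smallskip\noindent
b.i) Take $t=0$. The numbers $D$, $-m$, and $-n$ are negative.

\smallskip\noindent
b.ii) It is enough to find $t\in\bbZ$ such that $t^2-m$ is a $p$-adic unit with
$(D,t^2-m)_p=-1$. Indeed, $t^2-n\equiv t^2-m\pmod{4p}$, so the two symbols then
agree by Fact~\ref{facts}.d).

For odd $p$, choose $t$ such that $t^2-m$ is a quadratic non-residue. This is
possible, since otherwise the set of squares in $\bbF_p$, zero included, would
be stable under subtracting $m\neq0$ and hence be all of $\bbF_p$. For $p=2$,
we have $4-m\equiv5\cdot(-m)\pmod8$ and $(D,5)_2=-1$, so one of $t=0$ and
$t=2$ will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo1}, granting Theorem~\ref{theo3}]
Only Example~\ref{infty} has to be checked. For $(m,n)=(21,14)$, we have
$D=-7$, $Dm=-3\cdot7^2$, and $Dn=-2\cdot7^2$, so the pair is admissible and
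Proposition~\ref{brauer} applies. Further, $D$ is a square in $\bbQ_2$, $Dm$ is
a square in $\bbQ_7$, and $0<n<m$. By Criterion~\ref{crit}, $\alpha$ works at
$\infty$ and nowhere else.
\end{proof}

\section{Diagonal surfaces and the infinite place}\label{secdiag}

Here we prove Theorem~\ref{theo2}. The idea of letting an automorphism witness
non-constancy and then applying reciprocity is that of \cite[Section~3]{JS}.
We obtain its two ingredients without classifying Brauer groups or real
surfaces.

Let $X$ be a smooth surface $\sum a_iT_i^2=\sum b_iT_i^2=0$ in $\Pb^4_\bbQ$.
Denote by $\sigma_i$ the automorphism that changes the sign of $T_i$, and by
$G$ the group generated by $\sigma_0,\ldots,\sigma_4$.

\begin{lem}\label{signs}\leavevmode
\begin{enumerate}
\item $G$ acts trivially on $\Br(X)/\Br(\bbQ)$.
\item $X(\bbR)$ is covered by the $G$-translates of a connected subset $X^+$.
\end{enumerate}
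\end{lem}

\begin{proof}
a) Forgetting $T_i$ gives a finite flat double cover $\rho\colon X\to Y$ with
involution $\sigma_i$. Here $Y$ is the quadric surface
$\sum_{j\neq i}(a_ib_j-a_jb_i)T_j^2=0$, which is smooth by
Fact~\ref{facts}.a). There is a corestriction map
$\cores\colon\Br(X)\to\Br(Y)$, compatible with that of the function fields
\cite[Section~3.8]{CTS}. Thus, for every $\gamma\in\Br(X)$,
\[
\gamma+\sigma_i^*\gamma=\rho^*\cores(\gamma),
\]
and this class is constant by Fact~\ref{facts}.c). So each $\sigma_i$ acts on
$\Br(X)/\Br(\bbQ)$ as $-1$. But $\sigma_0\cdots\sigma_4$ is the identity,
whence $-1=(-1)^5$ acts trivially.

\smallskip\noindent
b) Take for $X^+$ the image of the convex set
\[
\textstyle\{\,y\in\bbR_{\geq0}^5\mid\sum y_i=1,\ \sum a_iy_i=\sum b_iy_i=0\,\}
\]
under the continuous map $y\mapsto(\sqrt{y_0}:\ldots:\sqrt{y_4})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo2}]
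Suppose that $\gamma\in\Br(X)$ works at $\infty$. Since $\ev_{\gamma,\infty}$
is constant on $X^+$, there are $x\in X^+$ and $\sigma\in G$ with
$\ev_{\gamma,\infty}(\sigma x)\neq\ev_{\gamma,\infty}(x)$. By
Lemma~\ref{signs}.a), $\sigma^*\gamma-\gamma$ comes from some
$\delta\in\Br(\bbQ)$. Hence
\[
\ev_{\gamma,\nu}(\sigma x_\nu)-\ev_{\gamma,\nu}(x_\nu)=\inv_\nu(\delta)
\qquad\text{for all }\nu\in\Omega\text{ and }x_\nu\in X(\bbQ_\nu).
\]
We find $\inv_\infty(\delta)\neq0$. The invariants of $\delta$ sum to zero, so
$\inv_p(\delta)\neq0$ for some prime $p$. As $X(\bbQ_p)\neq\emptyset$, the
class $\gamma$ works at $p$.
\end{proof}

\section{Prescribing the set of working places}\label{secS}

This section contains the proof of Theorem~\ref{theo3}. We begin by choosing
the two auxiliary primes.

\begin{lem}\label{primes}
For every square-free integer $M\neq-1$, there are distinct primes $q$ and $r$,
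not dividing $2M$, such that
\[
\leg{Mq}r=\leg{Mr}q=1
\]
and such that $Mq\equiv1\pmod8$ if $M$ is odd.
\end{lem}

\begin{proof}
Dirichlet's theorem gives a prime $q\nmid2M$ satisfying the last condition. Put
$q^*:=(-1)^{(q-1)/2}q$. By quadratic reciprocity, the conditions on $r$ are
\[
\leg{Mq}r=1,\qquad\leg{q^*}r=\leg Mq .
\]
For $M=1$, we have $q^*=q$ and the two conditions coincide. For $|M|>1$, none
of $Mq$, $q^*$, and $Mqq^*$ is a square, so they prescribe the values at $r$ of
two distinct nontrivial quadratic Dirichlet characters. In both cases,
Dirichlet's theorem provides infinitely many such primes~$r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo3}]
Let $M$ be the product of the primes in $S$, multiplied by $-1$ if
$\infty\in S$. The hypothesis $S\neq\{\infty\}$ says that $M\neq-1$. Take $q$
and $r$ as in Lemma~\ref{primes} and put
\[
m:=qr(Mr-1)^2,\qquad n:=qr(Mr+1)^2,\qquad\text{so that}\quad D=4Mqr^2 .
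\]
Writing $\sim$ for equality up to a nonzero rational square, we have
\[
m\sim n\sim qr,\qquad D\sim Mq,\qquad Dm\sim Dn\sim Mr .
\]
Thus $(m,n)$ is admissible and $mn$ is a square. By Proposition~\ref{brauer},
$X_{m,n}$ is a diagonalizable del Pezzo surface of degree four with a rational
point, and $\Br(X_{m,n})/\Br(\bbQ)$ has order two, with generator $\alpha$.

Let $\nu\in S$. If $\nu=\infty$ then $D<0$, so $0<n<m$. If $\nu=p$ then $p$
divides $M$ exactly once, so $p\nmid m$, $4p\mid D$, and $v_p(D)$ is odd. By
Criterion~\ref{crit}.b), $\alpha$ works at~$\nu$.

Let $\nu\notin S$. In view of Criterion~\ref{crit}.a.i), we may assume that
$\nu\in\{\infty,2,r,q\}$. For $\nu=\infty$, $2$, and $r$, we have $Mq>0$,
$Mq\equiv1\pmod8$, and $\leg{Mq}r=1$, respectively, so $D$ is a square in
$\bbQ_\nu$. For $\nu=q$, we have $\leg{Mr}q=1$, so $Dm$ is a square in
$\bbQ_\nu$. By Criterion~\ref{crit}.a.ii), $\alpha$ does not work at~$\nu$.
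\end{proof}

\begin{ex}
For $S=\emptyset$, $\{2\}$, $\{3\}$, and $\{2,\infty\}$, one may take
$(M,q,r)=(1,17,13)$, $(2,3,5)$, $(3,11,31)$, and $(-2,3,7)$, respectively.
\end{ex}

\begin{rem}
For $M=-1$, one would have $q\equiv7\pmod8$, and the two conditions on $r$
would read $\leg{-q}r=1$ and $\leg{-q}r=-1$. Thus Lemma~\ref{primes} fails in
just the case excluded by Theorem~\ref{theo2}.
\end{rem}

\section{Passing to del Pezzo surfaces of lower degree}\label{seclow}

It remains to prove Theorem~\ref{theo4}. We need a supply of rational points,
together with the classical fact that blowing up a general point preserves the
del Pezzo property as long as the degree stays positive.

\begin{lem}\label{dense}
For admissible $(m,n)$, the rational points are Zariski dense in $X_{m,n}$.
\end{lem}

\begin{proof}
For $u\in\bbQ^*$ and $t=\frac12(u+m/u)$, the smooth conic (\ref{conic})
contains the point $(1:0:\frac12(u-m/u))$. So infinitely many fibers of $\pi$
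are isomorphic to $\Pb^1_\bbQ$.
\end{proof}

\begin{lem}\label{blow}
Let $Y$ be a del Pezzo surface of degree $d\geq2$ over $\overline\bbQ$. For all
$y$ in a dense open subset of $Y$, the blow-up $\Bl_y(Y)$ is a del Pezzo
surface of degree $d-1$.
\end{lem}

\begin{proof}
Recall that $Y$ has only finitely many $(-1)$-curves and that, for $d\geq2$,
the system $|{-K_Y}|$ defines a finite morphism $\varphi\colon Y\to\Pb^d$
\cite[Sections~8.2 and~8.3]{Do}. Take $y$ outside the $(-1)$-curves and such
that $d\varphi$ is injective at $y$. In characteristic zero, these points form
a dense open set.

The anticanonical class of $\Bl_y(Y)$ has self-intersection $d-1>0$ and degree
one on the exceptional curve. By the Nakai-Moishezon criterion, it suffices to
show that $-K_Y\cdot C>\mu$ for every irreducible curve $C\subset Y$ having
multiplicity $\mu\geq1$ at~$y$.

Let $\mu=1$. If $-K_Y\cdot C=1$, then $C^2\leq1/d$ by the Hodge index theorem
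and $C^2=2p_a(C)-1$ by adjunction. So $C$ would be a $(-1)$-curve through $y$,
which is excluded.

Let $\mu\geq2$. The tangent space of $C$ at $y$ is two-dimensional and injects
into that of $\varphi(C)$, so $\varphi(C)$ is not a line. Hence some hyperplane
contains $\varphi(y)$ and a second point of $\varphi(C)$, but not all of
$\varphi(C)$. Intersecting its pull-back with $C$ gives
$-K_Y\cdot C\geq\mu+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo4}]
We show by descending induction on $d$ that there is a del Pezzo surface $Y$ of
degree $d$ with property $(*_S)$ and Zariski dense rational points. For $d=4$,
take the surface $X_{m,n}$ constructed above and apply Lemma~\ref{dense}.

Given such a $Y$ of degree $d\geq2$, density and Lemma~\ref{blow} provide
$y\in Y(\bbQ)$ such that $Y':=\Bl_y(Y)$ is del Pezzo of degree $d-1$. Its
rational points are again dense. The pull-back $\Br(Y)\to\Br(Y')$ is an
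isomorphism, by the birational invariance of the Brauer group of smooth
projective varieties \cite[Section~6.2]{CTS}. It is compatible with evaluation,
and $Y'(\bbQ_\nu)\to Y(\bbQ_\nu)$ is onto for every $\nu$. Hence $Y'$ has
property $(*_S)$.
\end{proof}

\end{document}
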